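\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\bO}{\bar{\bar{\Omega}}}
\newcommand{\gn}{g^{(\Lambda^n 1)}}

\title[The complex Plateau problem by integration by parts]
{Higher dimensional complex Plateau problem by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact connected strongly pseudoconvex $CR$ manifold of
real dimension $2n-1\ge 5$ in the boundary of a strongly pseudoconvex
domain in $\C^N$. Du, Gao and Yau introduced a $CR$ invariant $\gn(X)$
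and used it to bound the number of singularities of positive geometric
genus in the normalized Harvey--Lawson solution. For Calabi--Yau $X$
they showed, when $n=3$, that the invariant vanishes exactly when this
solution is smooth, and de Fernex extended this to all $n\ge3$. We
derive both results from one integration by parts. The proof of the
smoothness criterion uses no resolution of singularities, Hodge theory,
classification of singularities or known case of the Lipman--Zariski
conjecture.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The complex Plateau problem is to recognize the boundaries of complex
submanifolds of $\C^N$ among its real submanifolds of odd dimension. If
singularities are allowed in the interior, the answer is the following
theorem; see also \cite{Lu-Ya} for the regularity at the boundary.

\vspace{.4cm}\noindent\textbf{Theorem} (Harvey--Lawson \cite{Ha-La},
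\cite{Ha-La2}) \emph{Let $X$ be a compact connected strongly
pseudoconvex $CR$ manifold of dimension $2n-1\ge3$ lying in the boundary
of a bounded strongly pseudoconvex domain $D\subset\C^N$. Then $X$
bounds a unique Stein variety $V\subset D$. It has finitely many
singular points, and near $X$ the set $V\cup X$ is a smooth manifold
with strongly pseudoconvex boundary $X$.}
\vspace{.4cm}

It remains to decide from $X$ whether $V$, or its normalization $\tV$,
is smooth. For hypersurfaces with $n\ge3$, Yau \cite{Ya} did this with
Kohn--Rossi cohomology. For $n=2$, Du and Yau \cite{Du-Ya} introduced an
invariant which compares $2$-forms on $X$ with products of $1$-forms.
Its higher dimensional version $\gn(X)$ is due to Du, Gao and Yau
\cite{D-G-Y}. The purpose of this paper is to give a short proof of
their two main theorems.

\vspace{.4cm}\noindent\textbf{Theorem A} \emph{Let $X$ and $V$ be as
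above, with $n\ge3$, and let $0_1,\dots,0_k$ be the singular points of
$\tV$. Then their geometric genera satisfy
\[
p_g(0_1)+\dots+p_g(0_k)\le \gn(X).
\]
In particular $\tV$ has at most $\gn(X)$ non-rational singularities, and
if $\gn(X)=0$ then all its singularities are rational.}

\vspace{.4cm}\noindent\textbf{Theorem B} \emph{Let $X$ and $V$ be as
above, with $n\ge3$, and assume that $X$ is Calabi--Yau. Then $\tV$ is
smooth if and only if $\gn(X)=0$.}
\vspace{.4cm}

In Theorem A, \emph{rational} means $p_g=0$. This is the meaning used in
the proof of \cite[Theorem 4.11]{D-G-Y}, and for Cohen--Macaulay
singularities it is the usual one. If one required instead that all
higher direct images of the structure sheaf of a resolution vanish, the
statement would be false (Example \ref{ex}).

In \cite{D-G-Y}, Theorem A is deduced from the fact that holomorphic
$1$-forms near an isolated singularity of dimension at least $3$ extend
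to a resolution. Theorem B is proved there for $n=3$, using in addition
Reid's work on canonical and terminal threefolds. Du \cite{Du} treated
hypersurfaces of any dimension $n\ge 3$ by means of minimal
discrepancies. The closest earlier work is that of de Fernex \cite{dF},
who proved Theorem B for all $n\ge3$. He shows by a Nash transformation
that the tangent sheaf of $\tV$ is locally free, and then quotes the
Lipman--Zariski conjecture for isolated singularities of dimension at
least $3$, proved by van Straten and Steenbrink \cite{St-St}. Their proof
needs a resolution to which vector fields lift, and again the extension
of $1$-forms. That extension theorem was obtained by Hodge theory in
\cite{Oh1} and \cite{St-St}. A later and simpler proof by Graf \cite{Gr}
combines Bogomolov--Sommese vanishing, a negativity lemma and a theorem
of Graf and Kov\'acs.

We use none of these results. For a holomorphic $1$-form $\eta$, both
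$i\eta\wedge\bar\eta$ and $dd^c(i\eta\wedge\bar\eta)$ are positive. An
integration by parts then shows that
\[
\int i\eta\wedge\bar\eta\wedge(dd^c\varphi)^{n-1}<\infty
\]
near an isolated singular point, for any smooth plurisubharmonic
$\varphi$ tending to $-\infty$ there. The choice $\varphi=\log|z|^2$
gives Theorem B, and a second choice gives Theorem A.

Several of the ideas are borrowed. Passing to a frame of $1$-forms is de
Fernex's reduction, here done in three lines. Playing such a frame
against the dual vector fields is the strategy of \cite{St-St}, and Lemma
\ref{field} goes back to Rossi \cite{Ro}. Truncating a potential and
integrating by parts is a standard device of pluripotential theory
\cite{C-L-N}, used for the extension of positive currents in \cite{Si}
and \cite{D-E-E}. Our contribution is to apply it to
$i\eta\wedge\bar\eta$ and to compare the result with Lelong's volume
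inequality.

Section 2 contains the definitions and two standard facts about $\tV$.
Section 3 proves the estimate, and Section 4 applies it to the invariants
of a singularity. Theorems A and B are deduced in Section 5.

\section{\textbf{Strongly pseudoconvex CR manifolds}}

From now on $n\ge3$, and $X$, $V$, $\tV$ are as in the Introduction. Let
$S\subset\C T(X)$ be the $CR$ structure and $\widehat T(X)=\C T(X)/\bar
S$. As in \cite{Ta}, we write $\mathscr S^p(X)$ for the space of
holomorphic sections of $\wedge^p\widehat T(X)^*$. When $X$ is a real
hypersurface in a complex manifold, these are the $(p,0)$-forms along $X$
whose coefficients in holomorphic coordinates are smooth $CR$ functions.

\begin{definition}
$X$ is \emph{Calabi--Yau} if some element of $\mathscr S^n(X)$ has no
zeros. Following \cite{D-G-Y}, put
\[
\gn(X)=\dim \mathscr S^n(X)/\langle\Lambda^n\mathscr S^1(X)\rangle ,
\]
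where $\langle\Lambda^n\mathscr S^1(X)\rangle$ consists of the finite
sums of products $\eta_1\wedge\dots\wedge\eta_n$ with
$\eta_j\in\mathscr S^1(X)$.
\end{definition}

On a normal complex space, let $\bO^p$ be the sheaf of holomorphic
$p$-forms defined on the regular part. It is the double dual of the sheaf
of K\"ahler $p$-forms, so it is coherent and reflexive. We recall two
standard facts.

\vspace{.3cm}\noindent\textbf{(F1)} \emph{Every element of
$\mathscr S^p(X)$ is the boundary value of a unique holomorphic $p$-form
on $\tV_{\mathrm{reg}}$ which is smooth up to $X$.}
\vspace{.3cm}

Indeed, Lewy's theorem extends it uniquely to a one-sided neighborhood of
$X$. Hartogs' theorem then applies in the following form: on a Stein
space, a section of a coherent sheaf of depth at least $2$, defined
outside a compact set, agrees outside a larger compact set with a global
section \cite[Ch.~I, \S\S3--4]{Ba-St}. By uniqueness, the extension
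respects sums and wedge products.

\vspace{.3cm}\noindent\textbf{(F2)} \emph{$\tV$ is a relatively compact
domain, with smooth boundary $X$, in a normal Stein space $W$ which has
the same singular points as $\tV$.}
\vspace{.3cm}

Indeed, a complex manifold with smooth strongly pseudoconvex boundary is
a domain in a larger complex manifold (\cite{Oh2},
\cite[Theorem 3.1(a)]{Hi-Na}). Attach such a collar to $\tV$, and let $W$
be a slightly larger strongly pseudoconvex domain. By the maximum
principle $W$ has no compact analytic subset of positive dimension, so it
is Stein \cite{Na}. We need (F2) only to produce forms which are smooth
up to $X$. The proof that $\gn(X)=0$ implies smoothness does not use it.

\section{\textbf{Holomorphic 1-forms and vector fields near an isolated
singularity}}

In this section and the next, $Y$ is a normal analytic subset of
dimension $n\ge3$ in a small ball about $0\in\C^m$. We assume that
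$0\in Y$ and that $U=Y\setminus\{0\}$ is smooth. For $r$ less than the
radius of the ball, put $U_r=U\cap\{|z|<r\}$.

We take $d^c=\frac i2(\bar\partial-\partial)$, so that
$dd^c=i\partial\bar\partial$. Recall that
\begin{equation}\label{pos}
i^{p^2}\alpha\wedge\bar\alpha\wedge\gamma_1\wedge\dots\wedge\gamma_{n-p}\ge0
\end{equation}
for every $(p,0)$-form $\alpha$ and all semipositive $(1,1)$-forms
$\gamma_j$. This is seen by writing each $\gamma_j$ pointwise as a sum of
forms $i\theta\wedge\bar\theta$.

\begin{lemma}\label{finite}
\emph{Let $\eta$ be a holomorphic $1$-form on $U$. Let $\varphi$ be a
smooth plurisubharmonic function on $U$ with $\varphi(z)\to-\infty$ as
$z\to0$. Then
\[
\int_{U_r} i\eta\wedge\bar\eta\wedge(dd^c\varphi)^{n-1}<\infty .
\]}
\end{lemma}

\begin{proof}
Put $T=i\eta\wedge\bar\eta$. Since $\eta$ is holomorphic,
$dd^cT=d\eta\wedge d\bar\eta$. Thus \eqref{pos} applies to both $T$ and
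$dd^cT$.

Adding a constant to $\varphi$, we may assume that $\varphi>1$ on
$U\cap\{|z|=r\}$. Choose a smooth convex function $\chi$ with $\chi(t)=0$
for $t\le-1$ and $\chi(t)=t$ for $t\ge1$, and set
\[
u_k=\chi(\varphi+k)-k,\qquad k=0,1,2,\dots
\]
Since $0\le\chi'\le1$, the function $u_k$ is plurisubharmonic and
$u_k\le u_0$. It is constant near $0$, and it equals $\varphi$ where
$\varphi>1-k$. The closed form
\[
R_k=\sum_{j=0}^{n-2}(dd^cu_k)^j\wedge(dd^cu_0)^{n-2-j}
\]
vanishes near $0$, because $n\ge3$. The function $u_k-u_0$ vanishes near
$|z|=r$. So $(u_k-u_0)R_k$ has compact support in the manifold $U_r$, and
Stokes' theorem gives
\begin{align*}
\int_{U_r}T\wedge\big[(dd^cu_k)^{n-1}-(dd^cu_0)^{n-1}\big]
&=\int_{U_r}T\wedge dd^c\big[(u_k-u_0)R_k\big]\\
&=\int_{U_r}(u_k-u_0)\,dd^cT\wedge R_k\ \le\ 0 .
\end{align*}
Therefore
\[
\int_{U_r\cap\{\varphi>1-k\}}T\wedge(dd^c\varphi)^{n-1}
\le\int_{U_r}T\wedge(dd^cu_k)^{n-1}
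\le\int_{U_r}T\wedge(dd^cu_0)^{n-1}.
\]
The last integral is finite, as its integrand vanishes near $0$, and it
does not depend on $k$. Let $k\to\infty$.
\end{proof}

The other two lemmas are classical, and we include their short proofs.

\begin{lemma}\label{infinite}
\emph{For $\varphi=\log|z|^2$ we have
\[
\int_{U_r}i\partial\varphi\wedge\bar\partial\varphi\wedge
(dd^c\varphi)^{n-1}=\infty .
\]}
\end{lemma}

\begin{proof}
Put $\rho=|z|^2$ and $\beta=dd^c\rho$. Since
$dd^c\varphi=\rho^{-1}\beta-i\partial\varphi\wedge\bar\partial\varphi$,
the integrand is $\rho^{-n-1}d\rho\wedge d^c\rho\wedge\beta^{n-1}$. By
Fubini's theorem and Stokes' theorem for analytic sets, the integral
equals
\[
\int_0^{r^2}\Big(\int_{U\cap\{\rho=t\}}d^c\rho\wedge\beta^{n-1}\Big)
\frac{dt}{t^{n+1}}
=\int_0^{r^2}\Big(\int_{U\cap\{\rho<t\}}\beta^{n}\Big)\frac{dt}{t^{n+1}} .
\]
Lelong's inequality \cite[Ch.~3, \S2]{Gr-Ha} says that the volume of $Y$
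in a ball about $0$ is at least that of the ball of the same radius in
$\C^n$. So the last inner integral is at least $(2\pi t)^n$, and
$\int_0^{r^2}dt/t$ diverges.
\end{proof}

\begin{lemma}\label{field}
\emph{Suppose that $Y$ is singular at $0$, and let $\xi$ be a holomorphic
vector field on $U$. Then $\xi(z_a)=O(|z|)$ near $0$ for
$a=1,\dots,m$.}
\end{lemma}

\begin{proof}
By normality, $\xi(z_a)$ is the restriction of a function $F_a$
holomorphic near $0\in\C^m$. The vector field
$\Xi=\sum F_a\,\partial/\partial z_a$ restricts to $\xi$ on $U$, so it
maps the ideal of $Y$ into itself. Let $\Phi_t$ be its local flow. For
$h$ in that ideal, $h\circ\Phi_t=\sum_j t^j\,\Xi^jh/j!$ vanishes on $Y$.
Hence the flow preserves $Y$, and with it the singular set $\{0\}$. This
means that $F_a(0)=0$ for all $a$.
\end{proof}

\section{\textbf{Invariants of singularities}}

\begin{definition}
Let $\pi:M\to Y$ be a resolution. The \emph{geometric genus} of $(Y,0)$
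and the local invariant of \cite{D-G-Y} are
\[
p_g(0)=\dim \bO^n_{0}/(\pi_*\Omega^n_M)_0,\qquad
\gn(0)=\dim \bO^n_{0}/\langle\Lambda^n\bO^1_{0}\rangle .
\]
Here $\langle\Lambda^n\bO^1_{0}\rangle$ consists of the finite sums of
products of $n$ germs in $\bO^1_0$. The subsheaf $\pi_*\Omega^n_M$ of
$\bO^n$ does not depend on the resolution.
\end{definition}

The first theorem is the local form of Theorem B.

\begin{theorem}\label{smooth}
\emph{Let $\sigma$ be a holomorphic $n$-form on $U$ without zeros. If the
germ of $\sigma$ lies in $\langle\Lambda^n\bO^1_{0}\rangle$, then $Y$ is
smooth at $0$. In particular $\gn(0)\ge1$ at a Gorenstein singular
point.}
\end{theorem}

\begin{proof}
After shrinking $Y$, write $\sigma=\sum_\lambda\omega_\lambda$, where
each $\omega_\lambda$ is a product of $n$ holomorphic $1$-forms on $U$.
The functions $\omega_\lambda/\sigma$ extend holomorphically to $Y$ and
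their sum is $1$, so one of them is nonzero at $0$. After shrinking $Y$
again, the factors $\eta_1,\dots,\eta_n$ of that $\omega_\lambda$ form a
frame on $U$. Let $\xi_1,\dots,\xi_n$ be the dual frame of holomorphic
vector fields.

Suppose that $0$ is singular, and let $\varphi=\log|z|^2$. Then
\[
\partial\varphi=\sum_{j=1}^n\xi_j(\varphi)\,\eta_j,\qquad
\xi_j(\varphi)=\frac1{|z|^2}\sum_{a=1}^m\bar z_a\,\xi_j(z_a).
\]
By Lemma \ref{field} the coefficients $\xi_j(\varphi)$ are bounded on
$U_r$ for small $r$. By the Cauchy--Schwarz inequality there is a
constant $C$ such that
\[
i\partial\varphi\wedge\bar\partial\varphi\le
C\sum_{j=1}^n i\eta_j\wedge\bar\eta_j\qquad\text{on }U_r .
\]
Multiply by $(dd^c\varphi)^{n-1}$ and integrate over $U_r$. The left side
becomes infinite by Lemma \ref{infinite}, and the right side finite by
Lemma \ref{finite}. This is a contradiction.
\end{proof}

The second theorem is the local form of Theorem A. A resolution appears
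in it because it appears in the definition of $p_g$.

\begin{theorem}\label{genus}
\emph{We have
$\langle\Lambda^n\bO^1_{0}\rangle\subset(\pi_*\Omega^n_M)_0$. Hence
$\gn(0)\ge p_g(0)$.}
\end{theorem}

\begin{proof}
By Hironaka's theorem \cite{Hi}, after shrinking $Y$ we may take $\pi$ to
be the blow-up of an ideal $(f_0,\dots,f_l)$ with zero set $\{0\}$. Thus
$M$ is the closure in $Y\times\mathbb P^l$ of the graph of
$[f_0:\dots:f_l]$ over $U$. Let $\kappa$ be the K\"ahler form on $M$
induced by the sum of the Euclidean and Fubini--Study forms. On $U$ we
have $\kappa=dd^c\varphi$, where
\[
\varphi=|z|^2+\log\big(|f_0|^2+\dots+|f_l|^2\big).
\]
For this $\varphi$, Lemma \ref{finite} says that every holomorphic
$1$-form on $U$ is square integrable near $\pi^{-1}(0)$ with respect to
$\kappa$. Square integrable holomorphic functions extend across proper
analytic subsets of a manifold. So every such $1$-form extends
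holomorphically to $M$, and so does every product of them.
\end{proof}

The following example is not used in the proofs of Theorems A and B. It
explains our convention on the word ``rational''.

\begin{example}\label{ex}
Let $E\subset\mathbb P^2$ be a smooth cubic and $L=\mathcal O_E(1)$. Let
$Y\subset\C^6$ be the cone over the Segre embedding of
$E\times\mathbb P^1$. It is a normal threefold, since $H^0(E,L)$
generates the ring $\bigoplus_k H^0(E,L^k)$. The total space $M$ of
$L^{-1}\oplus L^{-1}$ is a resolution of $Y$ whose exceptional set is the
zero section. The stalk $(R^1\pi_*\mathcal O_M)_0$ has
$H^1(E,\mathcal O_E)\ne0$ as a direct summand.

Nevertheless $g^{(\Lambda^31)}(0)=0$. Locally on $M$ the coordinates of
$\C^6$ are $x_i=sa_i$ and $y_i=ta_i$ for $i=0,1,2$. Here $s,t$ are fibre
coordinates and $(a_0,a_1,a_2)$ is a local lift of $E\to\mathbb P^2$. If
$\tau\neq0$ is a holomorphic $1$-form on $E$, then
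\begin{equation}\label{nine}
\tau\wedge dx_i\wedge dy_j=a_ia_j\,\tau\wedge ds\wedge dt .
\end{equation}
Every holomorphic $3$-form on $U$ extends to $M$, because the zero
section has codimension $2$. The $3$-forms on $M$ whose coefficient is
homogeneous of degree $k$ in $(s,t)$ make up the space
$\mathrm{Sym}^k\C^2\otimes H^0(E,L^{k+2})$. This space is spanned by the
products of the forms \eqref{nine} with monomials of degree $k$ in $x,y$.
As $Y$ is a cone, the homogeneous forms generate $\bO^3_0$. Hence so do
the forms \eqref{nine}.

By \cite[Lemma 4.7]{D-G-Y}, the invariant of a boundary is the sum of the
local invariants. So the link $X=Y\cap S^{11}$ has
$g^{(\Lambda^31)}(X)=0$. Thus Theorem A would fail if ``rational''
required $R^1\pi_*\mathcal O_M=0$, and the Calabi--Yau hypothesis cannot
be dropped from Theorem B. The example also disproves the conjecture in
\cite{Du} that $\gn(0)>0$ for every normal isolated singularity.
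\end{example}

\section{\textbf{The classical complex Plateau problem}}

\begin{proof}[Proof of Theorem A]
The existence and boundary regularity of $V$ are given by the theorem of
Harvey and Lawson. Let $W$ be as in (F2), let $\pi:M\to W$ be a
resolution, and put $\mathscr Q=\bO^n_W/\pi_*\Omega^n_M$. This coherent
sheaf is supported at the points $0_i$, and its stalk at $0_i$ has
dimension $p_g(0_i)$. Extending forms by (F1) and taking germs defines a
linear map
\[
\mathscr S^n(X)\longrightarrow\bigoplus_{i=1}^k\mathscr Q_{0_i}.
\]
It is surjective. Indeed, by Cartan's Theorem B every element of the
target comes from a section of $\bO^n_W$ over $W$, and such a section
restricts to an element of $\mathscr S^n(X)$. By Theorem \ref{genus} the
map vanishes on $\langle\Lambda^n\mathscr S^1(X)\rangle$. Hence
$\gn(X)\ge\sum_i p_g(0_i)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
$(\Rightarrow)$: If $\tV$ is smooth, the space $W$ of (F2) is a Stein
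manifold. Embed it in an affine space with coordinates $w_1,\dots,w_q$.
The $n$-forms $dw_I=dw_{i_1}\wedge\dots\wedge dw_{i_n}$ have no common
zero on $W$. By Cartan's Theorem B there are holomorphic sections $v_I$
of the dual of $\Omega^n_W$ with $\sum_Iv_I(dw_I)=1$. Since $\Omega^n_W$
has rank one, every $\alpha\in\mathscr S^n(X)$ satisfies
\[
\alpha=\sum_I\big(v_I(\alpha)\,dw_{i_1}\big)\wedge dw_{i_2}\wedge\dots
\wedge dw_{i_n}.
\]
The functions $v_I(\alpha)$ are $CR$, so each factor lies in
$\mathscr S^1(X)$. Thus $\gn(X)=0$.

$(\Leftarrow)$: Choose $\sigma\in\mathscr S^n(X)$ without zeros, and
extend it to $\tV_{\mathrm{reg}}$ by (F1). The extension has no zeros
near $X$. If it had a zero, then by the Remmert--Stein theorem the
closure of its zero set would be a compact hypersurface in the Stein
space $\tV$, which is impossible. So $\sigma$ has no zeros on
$\tV_{\mathrm{reg}}$.

Since $\gn(X)=0$, the form $\sigma$ is a finite sum of products of $n$
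elements of $\mathscr S^1(X)$. By (F1) these elements extend to
$\tV_{\mathrm{reg}}$, and the same identity holds there. Theorem
\ref{smooth} now shows that $\tV$ has no singular point.
\end{proof}

\begin{corollary}
\emph{Under the hypotheses of Theorem B, let $N=n+1$. Then $X$ bounds a
complex submanifold of $D$ if and only if $\gn(X)=0$.}
\end{corollary}

\begin{proof}
A hypersurface of dimension at least $2$ with isolated singularities is
normal, so $V=\tV$.
\end{proof}

\begin{remark}
In the local argument, the condition $n\ge3$ serves only to make $R_k$
vanish near $0$ in Lemma \ref{finite}. The recent preprint \cite{Op}
announces a singular normal surface with free tangent sheaf. Such a
surface would show that Theorem \ref{smooth} fails for $n=2$.
\end{remark}

\end{document}
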